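\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PSO}{\mathrm{PSO}}

\title{Regular characters and Lie groups as framed boundaries}
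\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The character of the regular representation of a compact Lie group $G$ in spectra is a delta function, weighted by the framed bordism class of $G$. We compute this character for the unitary and symplectic groups, and deduce a closed formula for the effect of twisting the framing by a multiple of the standard representation. We then construct framed null-bordisms out of two-sided actions. They show that, for large symplectic and spin groups, the class of every representation-twisted framing vanishes at the primes not dividing the dual Coxeter number. They also prove the vanishing predicted by Becker and Schultz for adjoint groups and central products of types $C$ and $D$, for a $2$-adically open and dense set of ranks. The full conjecture is not settled here.
\end{abstract}

\tableofcontents

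\section{Introduction}

\subsection{Overview}

\subsubsection{The order of a Lie group}
The regular representation of a finite group has character $|G|\cdot\delta$, where $\delta$ is the indicator function of the identity. In the theory of Carmeli, Cnossen, Ramzi and Yanovski \cite{CCRY}, every local system of dualizable spectra has a character. In particular, for a compact Lie group $G$ of dimension $d$, the translation action on $\Sph[G]=\Sigma^\infty_+G$ has one, and it defines a class in the stable cohomotopy ring $\pi^0(G)$. This class is again a multiple of a delta function. The coefficient is the element
\[
[G]\in\pi_d\Sph
\]
represented by $G$ with its left invariant framing.

The first few of these elements are familiar: the groups $\Un(1)$, $\SU(2)$, $\SU(3)$ and $G_2$ give $\eta$, $\nu$, $\bar\nu$ and $\kappa$. Becker and Schultz \cite{BS} conjectured that $[G]=0$ whenever $G$ has large rank, and Ossa \cite{Ossa} proved that $72[G]=0$ for every connected $G$ of positive dimension. More generally, a real representation $W$ of $G$ may be used to alter the invariant framing, and one can ask about the resulting classes $[G,W]$; see \cite{AS}.

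\subsubsection{Null-bordisms from two-sided actions}
If a group $K$ acts freely on $G$, then $[G,W]$ is the image of the fundamental class of $G/K$ under a transfer, which is twisted by a virtual representation of $K$. For certain twists the transfer is null. The basic example is $K=\Sp(1)$, where the null-homotopy is the disk bundle bounded by $G$.

When $K$ acts by translation, one has little control over the twist. We therefore combine translation with conjugation by a second homomorphism from $K$. Freeness depends only on the translation, and so do the simplest relations in the $K$-theory of the quotient. The conjugation is then a free parameter, and we use it to move the twist to one for which the transfer is null.

\subsection{Main results}
For a representation $W$ of $G$, let $u_W\in\pi^0(G)^\times$ be the unit obtained by applying the $J$-homomorphism to $W\colon G\to\Or$. Let $\delta\in\pi^d(G)$ be the collapse onto a neighbourhood of the identity.

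\begin{thmx}[Propositions \ref{prop:delta} and \ref{prop:product}]\label{thm:A}
For every compact Lie group $G$ we have $\chi_{\Sph[G]}=\pm\,\delta\cdot[G]$. If $G$ is $\Un(n)$ or $\Sp(n)$, with standard representation $V$, then
\[
\chi_{\Sph[G]}=(1-u_V)^n\quad\in\pi^0(G).
\]
\end{thmx}

It follows that $[G,kV]$ is a polynomial function of $k$. Up to the factor $[G]$ and the sign of $k$, it is the Hilbert polynomial of projective $n$-space.

\begin{thmx}[Binomial formula]\label{thm:B}
Let $G$ be $\Un(n)$ or $\Sp(n)$. Then for every integer $k$,
\[
[G,kV]=\binom{n-k}{n}\,[G].
\]
\end{thmx}

Our next result allows an arbitrary twist. Recall that the dual Coxeter number $h^\vee$ is $n+1$ for $\Sp(n)$ and $n-2$ for $\Spin(n)$.

\begin{thmx}\label{thm:C}
Let $G$ be $\Sp(n)$ with $n\ge 8$, or $\Spin(n)$ with $n\ge 56$, and let $W$ be any virtual real representation of $G$. Then every prime dividing the order of $[G,W]$ divides $\gcd(h^\vee,6)$. In particular, if $h^\vee$ is prime to $6$, all of these framings bound.
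\end{thmx}

The last result is about the conjecture of Becker and Schultz for groups which need not be simple or simply connected. Say that a compact connected Lie group $G$ has an \emph{admissible factor of size $n$} if one of the following holds:
\begin{itemize}
\item its Lie algebra is $\mathfrak{sp}(n)\oplus\fg'$;
\item its Lie algebra is $\mathfrak{so}(n)\oplus\fg'$ with $n$ even, and the automorphism which is conjugation by a reflection on $\mathfrak{so}(n)$ and the identity on $\fg'$ integrates to $G$.
\end{itemize}
Examples are $\PSp(n)$, every central product $\Sp(n)\cdot G'$, and, for $n$ even, $\PSO(n)$ and $\Spin^c(n)$. The half-spin groups are in general not of this form.

\begin{thmx}\label{thm:D}
Let $G$ be a compact connected Lie group.
\begin{enumerate}
\item For every $m\ge0$ there is an integer $c$, depending only on $m$, with the following property. If $G$ has an admissible factor of size $n>m$ with $n\equiv m \pmod{2^c}$, then $[G]=0$.
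\item If $G$ has an admissible factor whose size is a positive multiple of $8$, then $[G]=0$.
\item If $G$ has $\SO(n)$ as a quotient, where $n\ge10$ and $n\equiv2\pmod 8$, then $[G]=0$.
\end{enumerate}
\end{thmx}

By the first part, every arithmetic progression of ranks has a subprogression along which the conjecture holds for all groups with an admissible factor of that rank.

These results fall short of the conjecture itself. The integers $c$ are not uniform in $m$, and we obtain nothing at the prime $2$ about, for instance, the family $\Sp(2^k-1)$ as a whole; see Remark~\ref{rem:limits}.

\subsection{Relation to other work}
The main question left open in \cite{CCRY}, whether Becker--Gottlieb transfers compose, has been answered in the negative by Naef--Stoll \cite{NS} and by Lehner--Malkiewich--Naef \cite{LMN}. The transfers in this article are the dimension-shifting Pontryagin--Thom transfers of smooth bundles, which do compose.

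Studying $[G]$ through fixed point indices is an idea of Becker and Schultz \cite{BS}, and we claim no novelty for the first half of Theorem~\ref{thm:A}. The use of the Adams conjecture on a quotient of $G$ is due to Ossa \cite{Ossa}. Disk bundles over homogeneous spaces were examined as candidate null-bordisms by Astey, Guest and Pastor \cite{AGP}. Quotients by two-sided actions are known as biquotients, and their tangent bundles are described in \cite{Sin}. What we add is the use of the conjugation parameter, and the observation that representations of the adjoint group already give enough relations.

For the untwisted framing on the standard matrix groups much has been written. It is known that $[\SO(2n)]=0$ for $n\ge2$, and Minami \cite{Min07} proves vanishing for $\SO(8n+1)$, $\SO(32n+3)$, $\Sp(8n)$ and $\SU(8n+1)$. In \cite{Min16,Min22} he states that $[G]=0$ for $\SU(n)$, $\SO(n)$ and $\Spin(n)$ with $n\geq 8$, for $\Sp(n)$ with $n\ge4$, and for four of the exceptional groups. We do not use these results. They overlap with Theorem~\ref{thm:C} when $W=0$, and with Theorem~\ref{thm:D} when $G$ has one of the listed groups as a direct factor. They do not address general twists, the groups $\PSp(n)$ and $\PSO(2n)$, or central products. For the odd-primary part of Theorem~\ref{thm:D} we rely on \cite{Ossa} and \cite{Min03}.

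\subsection{Organization}
Section~\ref{sec:characters} computes regular characters. Section~\ref{sec:transfers} introduces twisted transfers, identifies some that are null, and proves Theorem~\ref{thm:B}. Section~\ref{sec:affine} gives the vanishing criterion for two-sided actions, which is applied in Section~\ref{sec:applications} to prove Theorems \ref{thm:C} and \ref{thm:D}.

\subsection{Conventions}
\begin{enumerate}
\item We write $\pi^*(X)$ for unreduced stable cohomotopy, and $X^\xi$ for the Thom spectrum of a virtual bundle or stable spherical fibration $\xi$.
\item Representations are real unless we say otherwise. We write $IO(K)\subseteq RO(K)$ for the augmentation ideal, and $\tilde x=x-\dim x$. We identify $RO(K)$ with a ring of characters by complexifying. The Lie algebra $\fk$ carries the adjoint action.
\item For a closed framed manifold $P$ of dimension $d$, we write $\int_P\colon\pi^0(P)\to\pi_d\Sph$ for evaluation on the fundamental class.
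\item For a representation $W$ of $G$, the class $[G,W]$ is represented by $G$ with the stable framing
\begin{equation}\label{eq:framing}
T_gG\oplus W\longrightarrow\fg\oplus W,\qquad (gv,w)\longmapsto(v,W(g)w).
\end{equation}
This extends to virtual representations by taking formal differences, and $[G]=[G,0]$. We have $[G,W]=\int_Gu_W^{\varepsilon}$, where the integral refers to the left invariant framing and $\varepsilon=\pm1$ is a universal sign whose value will not matter.
\end{enumerate}

\section{Regular characters}\label{sec:characters}

Let $G$ be a compact Lie group and $X$ a finite spectrum with $G$-action, that is, a local system on $BG$. Its character in the sense of \cite{CCRY} is a map $LBG\to\Omega^\infty\Sph$. We restrict it to the based loops $G\simeq\Omega BG$, and denote the result by
\[
\chi_X\in\pi^0(G).
\]
By \cite[Theorem A]{CCRY}, this is a trace in the $\infty$-category of spectra parametrized over the underlying space of $G$. It is the trace of the automorphism of the constant family $X$ which acts by $g$ over the point $g$. In this section we compute it in two ways for $X=\Sph[G]$.

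\begin{lem}\label{lem:rules}
The assignment $X\mapsto\chi_X$ is additive in cofiber sequences and multiplicative in tensor products. For a virtual representation $W$ we have $\chi_{\Sph^W}=(-1)^{\dim W}u_W$.
\end{lem}
\begin{proof}
Additivity is the additivity theorem for traces \cite[\S5.4]{CCRY}, applied to spectra parametrized over $G$. Multiplicativity holds for traces in any symmetric monoidal $\infty$-category. The automorphism of the invertible object $\Sph^W$ is multiplication by the scalar $u_W$, so its trace is $u_W$ times the Euler characteristic of $\Sph^W$.
\end{proof}

\begin{prop}\label{prop:delta}
We have $\chi_{\Sph[G]}=\pm\,\delta\cdot[G]$.
\end{prop}
\begin{proof}
The character is the trace of the fiberwise self-map $f(g,x)=(g,gx)$ of the trivial bundle $G\times G\to G$. By the Lefschetz--Hopf theorem of Dold and Puppe \cite{Dold,DP}, this trace is the fiberwise fixed point index of $f$. If the fixed locus $F$ is cut out transversally, the index is represented by the projection from $F$ to the base. Its relative framing comes from identifying the normal bundle of $F$ with the vertical tangent bundle by the derivative of $\mathrm{id}-f$.

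Here $F=\{e\}\times G$. Its normal space at $x$ is $\fg$, and the derivative in question is $v\mapsto-vx\in T_xG$, which is an isomorphism. Thus $F$ is transversal, maps to the point $e$, and carries the right invariant framing. Inversion identifies that framing with the left invariant one, up to sign.
\end{proof}

\begin{prop}\label{prop:product}
If $G$ is $\Un(n)$ or $\Sp(n)$, then $\chi_{\Sph[G]}=(1-u_V)^n$.
\end{prop}
\begin{proof}
Let $\FF$ be $\mathbb C$ or $\HH$ accordingly, and let $V_k$ be the $G$-manifold of isometric embeddings $\FF^k\to V$. Thus $V_0$ is a point and $V_n=G$. The projection $V_{k+1}\to V_k$ is the sphere bundle of an equivariant vector bundle $E$ with $E\oplus\FF^k\cong V_k\times V$, where $G$ acts trivially on $\FF^k$. This gives a cofiber sequence of spectra with $G$-action
\[
\Sph[V_{k+1}]\longrightarrow\Sph[V_k]\longrightarrow\Sph[V_k]\otimes\Sph^{V-\FF^k}.
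\]
The real dimension of $V-\FF^k$ is even, so Lemma~\ref{lem:rules} gives $\chi_{\Sph[V_{k+1}]}=(1-u_V)\chi_{\Sph[V_k]}$.
\end{proof}

This proves Theorem~\ref{thm:A}.

\begin{cor}\label{cor:polynomial}
If $G$ is $\Un(n)$ or $\Sp(n)$, then the $(n+1)$-st finite difference of the function $k\mapsto[G,kV]$ is zero.
\end{cor}
\begin{proof}
The class $1-u_V$ vanishes at the identity, so $\delta\cdot(1-u_V)=0$. Comparing the two propositions gives $(1-u_V)^{n+1}=0$, and hence also $(1-u_V^{-1})^{n+1}=0$. The finite difference is $\int_Gu_V^{\varepsilon k}(u_V^\varepsilon-1)^{n+1}$.
\end{proof}

\section{Twisted transfers}\label{sec:transfers}

Let $q\colon E\to X$ be a smooth bundle with closed fibers and vertical tangent bundle $T$. For every stable spherical fibration $\xi$ on $X$, fiberwise Pontryagin--Thom collapse gives a map
\[
q^!\colon X^\xi\longrightarrow E^{q^*\xi-T}.
\]
These maps are natural in $\xi$, and compatible with base change and with composition of bundles. For a closed manifold $X$, the map $X\to\mathrm{pt}$ gives the fundamental class $[X]\colon\Sph\to X^{-TX}$. We specialize this to principal bundles, and then find twists for which the transfer vanishes.

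\subsection{Principal bundles}
Let $K$ be a compact Lie group and $\pi\colon P\to X$ a principal $K$-bundle. A virtual representation $\alpha$ of $K$ defines a virtual bundle on $X$, again denoted $\alpha$, whose pullback to $P$ has a tautological trivialization. The vertical tangent bundle of $\pi$ is $\pi^*\fk$.

\begin{defn}
The \emph{$\alpha$-twisted transfer} of $\pi$ is the composite
\[
\tau^\alpha\colon X^{\alpha}\xrightarrow{\ \pi^!\ }P^{\pi^*(\alpha-\fk)}\simeq\Sigma^{r}\Sph[P]\longrightarrow\Sph^{r},
\qquad r=\dim\alpha-\dim K.
\]
Here the equivalence is the tautological trivialization, and the last map collapses $P$ to a point.
\end{defn}

Adding a trivial representation to $\alpha$ only suspends $\tau^\alpha$.

\begin{lem}\label{lem:framed}
Let $P$ be a closed manifold with a free $K$-action and quotient $X$. Suppose given an equivariant stable isomorphism $TP\cong P\times\gamma$, for a virtual representation $\gamma$. Then the underlying framed manifold represents $\tau^{\fk-\gamma}\circ[X]$.
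\end{lem}
\begin{proof}
The isomorphism descends to a stable isomorphism $-TX\cong\fk-\gamma$ over $X$. The composite $\pi^!\circ[X]$ is the fundamental class of $P$. The tautological trivialization of $-\pi^*\gamma$ is the given framing.
\end{proof}

\subsection{Null twists}
Let $K_s$ denote one of $\Or(s)$, $\Un(s)$ and $\Sp(s)$, and let $L$ be its standard representation, viewed as a real one. We use the theorem of Snaith and Mitchell--Priddy that
\begin{equation}\label{eq:snaith}
\Sph[BK_{s-1}]\longrightarrow\Sph[BK_s]\quad\text{admits a retraction for every } s\ge1;
\end{equation}
see \cite{Sn,MP}, and \cite{Sch} for a global refinement.

\begin{prop}\label{prop:null}
For every principal $K_s$-bundle and every $1\le k\le s$, the transfer $\tau^{kL}$ is null.
\end{prop}
\begin{proof}
Factor the bundle as $P\to P/K_{s-1}\xrightarrow{q}X$. The map $q$ is the sphere bundle of $L$, so its vertical tangent bundle is stably $L-1$. The restriction of $L$ to $K_{s-1}$ is the standard representation plus a trivial one. Hence, up to suspension, $\tau^{kL}$ is the composite of
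\[
q^!\colon X^{kL}\longrightarrow\Sigma(P/K_{s-1})^{(k-1)L}
\]
with the transfer $\tau^{(k-1)L}$ of the $K_{s-1}$-bundle $P\to P/K_{s-1}$. By induction we may assume $k=1$, and by naturality we may assume $X=BK_s$. In that case $q^!$ is the last map in the cofiber sequence
\[
\Sph[BK_{s-1}]\longrightarrow\Sph[BK_s]\longrightarrow BK_s^{L}\longrightarrow\Sigma\Sph[BK_{s-1}],
\]
and it is null by \eqref{eq:snaith}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $K=G$ act on $G$ by $h\cdot g=gh^{-1}$. The isomorphism \eqref{eq:framing} is equivariant if $K$ acts on the first copy of $W$ by the given action, on $\fg$ by the adjoint action, and on the second copy of $W$ trivially. By Lemma~\ref{lem:framed}, the class $[G,W]$ is therefore the $\widetilde W$-twisted transfer of $G\to\mathrm{pt}$. Proposition~\ref{prop:null} gives $[G,kV]=0$ for $1\le k\le n$.

The two sides of the claimed formula thus agree for $k=0,1,\dots,n$. Both have vanishing $(n+1)$-st finite difference, the left side by Corollary~\ref{cor:polynomial}. Hence they agree for all $k$.
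\end{proof}

\section{Two-sided actions}\label{sec:affine}

The twist produced by a group action is rarely equal to $L$. However, a twisted transfer depends only on a spherical fibration over $X$ together with its trivialization over $P$. In this section we exploit this to obtain a vanishing criterion that can be checked in the representation ring.

Throughout, $p$ is a prime, and we assume that $K$ is connected if $p$ is odd.

\subsection{Negligible representations}
Let $\pi\colon P\to X$ be a principal $K$-bundle over a closed manifold, and let $C$ be the mapping cone of $\pi$, a finite complex. The map from $\pi$ to $EK\to BK$ induces a homomorphism
\[
\kappa\colon IO(K)\longrightarrow\widetilde{KO}{}^0(C).
\]
It records the associated bundle on $X$ together with its tautological trivialization on $P$, and it commutes with Adams operations. In the same way, a virtual quaternionic representation of dimension zero gives a class in $\widetilde{KO}{}^4(C)$.

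\begin{defn}
An element $x\in IO(K)$ is \emph{$p$-negligible} if the image of $\kappa(x)$ under the $J$-homomorphism has order prime to $p$ in the finite group $[C,BGL_1\Sph]$.
\end{defn}

The $p$-negligible elements form a subgroup. If it contains $Nx$ with $N$ prime to $p$, then it contains $x$.

\begin{lem}\label{lem:negligible}
The following elements are $p$-negligible:
\begin{enumerate}
\item $\psi^kx-x$, where $x\in IO(K)$ and $k$ is prime to $p$;
\item $zx$, where $x\in IO(K)$ and $z\in RO(K)$ has zero image in $KO^0(X)_{(p)}$;
\item $z\otimes_\HH x$, where $z$ and $x$ are virtual quaternionic representations, $\dim x=0$, and $z$ has zero image in $KO^4(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
The first part is the Adams conjecture \cite{Q} for the complex $C$. For the other two, note that $\widetilde{KO}{}^*(C)$ is a module over $KO^*(X)$, and that $\kappa$ of the product is the image of $z$ multiplied by $\kappa(x)$.
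\end{proof}

\begin{prop}\label{prop:criterion}
In the situation of Lemma~\ref{lem:framed}, let $K=K_s$ with $s\geq1$. If $\tilde\gamma-\tilde\fk+\widetilde L$ is $p$-negligible, then the framed bordism class of $P$ vanishes $p$-locally.
\end{prop}
\begin{proof}
Write $x=\tilde\gamma-\tilde\fk+\widetilde L$. The class $J\kappa(x)$ is orientable. For $p=2$ this holds because it has odd order, and for odd $p$ because $K$ is connected. As its order is prime to $p$, the composite $C\to BGL_1\Sph\to BGL_1\Sph_{(p)}$ is null.

A null-homotopy is a trivialization of the $p$-local spherical fibration of $x$ over $X$ which pulls back to the tautological trivialization over $P$. Up to suspension, it identifies the spherical fibrations of $\fk-\gamma$ and $L$, compatibly with their trivializations over $P$. By naturality of $\pi^!$, it therefore identifies $\tau^{\fk-\gamma}$ with $\tau^L$ after localizing at $p$. Now apply Lemma~\ref{lem:framed} and Proposition~\ref{prop:null}.
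\end{proof}

\subsection{The actions}
Let $A\colon K\to\operatorname{Aut}(G)$ and $D\colon K\to G$ be homomorphisms such that $A(K)$ fixes $D(K)$ pointwise. Then $K$ acts on $G$ by
\begin{equation}\label{eq:action}
k\cdot g=D(k)\,A(k)(g).
\end{equation}
Left translation preserves the left invariant framing. Hence that framing is an equivariant isomorphism $TG\cong G\times A^*\fg$.

Suppose that $A$ is conjugation by a homomorphism $K\to G$, also denoted $A$, and put $B=DA$. The action is then $k\cdot g=B(k)\,g\,A(k)^{-1}$. For every representation $W$ of $G$, the operators $W(g)$ form an equivariant isomorphism
\begin{equation}\label{eq:relation}
G\times A^*W\ \cong\ G\times B^*W.
\end{equation}
This has two consequences. First, the framing \eqref{eq:framing} is equivariant, with
\begin{equation}\label{eq:gamma}
\gamma=A^*\fg+B^*W-A^*W.
\end{equation}
Second, if the action is free with quotient $X$, then $B^*W-A^*W$ vanishes in $KO^0(X)$. For quaternionic $W$, it vanishes in $KO^4(X)$.

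We only need \emph{block actions}. Suppose that $\fg$ has a summand $\mathfrak{sp}(n)$ or $\mathfrak{so}(n)$, and let $H$ be $\Sp(n)$ or $\Or(n)$ accordingly. Let $A$ and $D$ be quaternionic, respectively real, representations of $K$, of ranks $r_A$ and $r_D$ with $r_A+r_D\le n$. Place them on disjoint sets of coordinates, so that $A$, $D$ and $B=DA$ become homomorphisms $K\to H$. In the orthogonal case we require a lift of $D$ to $\Spin(r_D)$. If $A$ has nontrivial determinant, we also require the factor to be admissible. Then $A$ acts on $G$ by conjugation, $D$ maps to $G$, and \eqref{eq:action} is defined.

\begin{lem}\label{lem:block}
Consider a block action with $D$ faithful.
\begin{enumerate}
\item If the projection to the given summand of $\fg$ integrates to a homomorphism $G\to H$, then the action is free, and \eqref{eq:relation} holds for all representations $W$ of $H$.
\item In general, \eqref{eq:relation} holds for all representations $W$ of $H/\{\pm1\}$. The action is free if the characters of $A$ and $B$ on the standard representation of $H$ never sum to zero. This is the case when $n>2r_A+r_D$.
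\end{enumerate}
\end{lem}
\begin{proof}
The homomorphism from $G$ to $H$, or to $H/\{\pm1\}$, carries \eqref{eq:action} to the action $h\mapsto B(k)hA(k)^{-1}$. This gives \eqref{eq:relation}.

If $k$ has a fixed point, then $B(k)$ is conjugate to $A(k)$, or in case (2) possibly to $-A(k)$. In the first event, comparing traces shows that $D(k)=1$, and so $k=1$. The second event is excluded by the hypothesis. Finally, the real parts of the traces of the $n\times n$ matrices $A(k)$ and $B(k)$ sum to at least $2n-4r_A-2r_D$.
\end{proof}

\section{Framed null-bordisms}\label{sec:applications}

It remains to choose block actions that satisfy the criterion of Proposition~\ref{prop:criterion}. We first treat twisted framings, and then general compact Lie groups.

We will repeatedly use the representation ring of $K=\Sp(1)$. Its complex representation ring is $\ZZ[y]$, where $y=t+t^{-1}-2$ is the character of the quaternionic virtual representation $L-\HH$. The irreducible character of dimension $j+1$ is a monic polynomial of degree $j$ in $y$. Like $y^j$, it is real for $j$ even and quaternionic for $j$ odd. Consequently $IO(K)$ has the basis
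\[
w=2y,\quad y^2,\quad 2y^3,\quad y^4,\quad\dots,
\]
and the quaternionic virtual representations of dimension zero have the basis $y,2y^2,y^3,\dots$. We have
\begin{equation}\label{eq:sp1}
\widetilde L=w,\qquad\tilde\fk=2w+y^2,\qquad\psi^2w-w=3w+2y^2,\qquad\psi^3w-w=8w+12y^2+2y^3.
\end{equation}
For $x\in RO(K)$, let $\lambda(x)$ and $\mu(x)$ be the coefficients of $w$ and $y^2$ in $\tilde x$.

\begin{lem}\label{lem:sp1}
Let $K=\Sp(1)$ and $x\in IO(K)$. Assume that $\lambda(x)$ is divisible by the $p$-part of $24$. Then $x$ is $p$-negligible in each of the following cases:
\begin{enumerate}
\item $y$ vanishes in $KO^4(X)$;
\item $w$ and $y^2$ vanish in $KO^0(X)_{(p)}$, and either $p$ is odd or $4\mid\mu(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (1), Lemma~\ref{lem:negligible}(3) shows that every basis element other than $w$ is $p$-negligible. In case (2), Lemma~\ref{lem:negligible}(2) shows this for $w^2=4y^2$ and for all basis elements of degree at least $3$. In both cases, \eqref{eq:sp1} and Lemma~\ref{lem:negligible}(1) then show that $8w$ is negligible if $p=2$, and that $3w$ is negligible if $p$ is odd.
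\end{proof}

\subsection{Twisted framings}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix a prime $p$ not dividing $\gcd(h^\vee,6)$, and let $q\in\{1,3,8\}$ be the $p$-part of $24$. Then $h^\vee$ is invertible modulo $q$. We use block actions of $K=\Sp(1)$ with $D=L$, which are free by Lemma~\ref{lem:block}(1). We must choose $A$ so that
\[
x=\tilde\gamma-\tilde\fk+\widetilde L
\]
is $p$-negligible, where $\gamma$ is given by \eqref{eq:gamma}. Put $\ell=\lambda(D^*W)$.

\emph{The symplectic case.} Let $A=aL$. Applying \eqref{eq:relation} to the standard representation shows that $y$ vanishes in $KO^4(X)$. The homomorphism $A$ factors through the diagonal of $\Sp(1)^a$, on which a character of $G$ is a symmetric polynomial in $y_1,\dots,y_a$. Hence $\lambda(A^*W)=a\ell$ and $\lambda(B^*W)=(a+1)\ell$. Since $D^*\fg$ is $\fk+(n-1)L$ plus a trivial representation, we likewise have $\lambda(A^*\fg)=a(n+1)$. Therefore
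\[
\lambda(x)=a(n+1)+\ell-1.
\]
Choose $0\le a\le7$ so that this is divisible by $q$. The blocks fit because $n\ge8$, and Lemma~\ref{lem:sp1}(1) applies.

\emph{The spin case.} Let $A=aL\oplus b\,\fk$, and put $e=a+2b$. Both $A$ and $D$ lift to the spin group, since $K$ is simply connected. By \eqref{eq:relation} for the vector representation, $L$ is stably trivial on $X$ as a real bundle. So is $\Lambda^2L=\fk+3$. Thus $w$ and $y^2$ vanish in $KO^0(X)$.

On the vector representation, the characters of $A$ and $B$ are
\[
n+2ey+by^2\qquad\text{and}\qquad n+2(e+1)y+by^2.
\]
From $\Lambda^2z=(z^2-\psi^2z)/2$ and $\psi^2y=4y+y^2$ we find
\[
\lambda(A^*\fg)=(n-2)e,\qquad\mu(A^*\fg)=e(2e-1)+(n-8)b.
\]
Since $n>8$, the Taylor expansion to order four of the character of $W$ at $\exp Z$ is a polynomial in $\operatorname{tr}Z^2$ and $\operatorname{tr}Z^4$. Restricted along $A$, the first of these traces depends linearly on $e$, and the second depends linearly on $e$ and $b$. It follows that $\lambda(A^*W)=e\ell$, and that $\mu(A^*W)$ is the sum of a constant multiple of $b$ and a polynomial in $e$. The same formulas hold for $B$, with $e+1$ in place of $e$. Altogether,
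\[
\lambda(x)=(n-2)e+\ell-1,\qquad\mu(x)=(n-8)b+f(e),
\]
where the integer $f(e)$ does not depend on $b$.

Choose $6\le e\le13$ so that $q\mid\lambda(x)$. If $p$ is odd, take $b=0$. If $p=2$, then $n$ is odd, and we choose $0\le b\le3$ so that $4\mid\mu(x)$. In either case $a=e-2b\ge0$, and the blocks have total rank $4e-5b+4\le56$. Lemma~\ref{lem:sp1}(2) applies.

In both cases Proposition~\ref{prop:criterion} shows that $[G,W]$ vanishes at $p$.
\end{proof}

\subsection{General compact Lie groups}
We begin the proof of Theorem~\ref{thm:D} by disposing of the odd primes.

\begin{lem}\label{lem:odd}
Suppose that $G$ has an admissible factor of size $n\ge8$, with $n\ne11$. Then $[G]$ vanishes after inverting $2$.
\end{lem}
\begin{proof}
In the orthogonal case, conjugation by a reflection has determinant $(-1)^{n-1}=-1$ on $\fg$, so $[G]=-[G]$.

In the symplectic case, $G$ is covered with degree at most $2$ by a product $\Sp(n)\times G'$. After inverting $2$, the transfer $\Sph[B\ZZ/2]\to\Sph$ is twice the collapse map. Hence $[G]$ becomes a multiple of $[\Sp(n)]$. The latter is killed by $72$ according to \cite{Ossa}, and its $3$-component vanishes for $n\ge3$, $n\ne5,7,11$, by \cite{Min03}.
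\end{proof}

From now on $p=2$ and the framing is untwisted, so that $\gamma=A^*\fg$.

\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
We treat the symplectic and orthogonal cases in parallel, and take the larger of the two resulting values of $c$. Put $s=m+1$ and $r=4s$, and let $K$ be $\Sp(s)$ or $\Or(s)$. Consider the block action with $A=L$ and $D=rL$. In the orthogonal case $D$ has a quaternionic structure, so it lifts to the spin group. We take $c$ so large that $2^c>\max(2s+rs,11)$. Then the action is free by Lemma~\ref{lem:block}(2), and Lemma~\ref{lem:odd} applies.

The representation $A^*\fg$ is $\fk+(n-s)L$ plus a trivial one. Thus
\[
\tilde\gamma-\tilde\fk+\widetilde L=(n-m)\widetilde L.
\]
It suffices to find a positive integer $N$, independent of $n$ and $G$, such that $N\widetilde L$ is $2$-negligible whenever $n$ is $2$-adically close enough to $m$.

\emph{Step 1: relations on $X$.} Write $I=IO(K)$, and let $z$ be the reduced character of the standard complex representation of $K$. Let $V_{\mathbb C}$ be the standard complex representation of $H$. It has dimension $\epsilon n$, where $\epsilon=2$ in the symplectic case and $\epsilon=1$ in the orthogonal case. Its restrictions along $A$ and $B$ have characters $\epsilon n+z$ and $\epsilon n+(r+1)z$. The characters $V_{\mathbb C}^{\otimes2}$ and $\psi^{2j}V_{\mathbb C}$ belong to $RO(H/\{\pm1\})$. By Lemma~\ref{lem:block}(2), the following elements of $I$ vanish in $KO^0(X)$:
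\[
z_0(n)=rz\,\bigl(2\epsilon n+(r+2)z\bigr),\qquad z_j=r\,\psi^{2j}z\quad(j\ge1).
\]

\emph{Step 2: the limiting ideal.} Let $\mathfrak a\subseteq I$ be the ideal generated by $z_0(m)$ and the $z_j$. It does not depend on $n$. We claim that $\mathfrak a_\QQ=I_\QQ$.

The complex points of $\operatorname{Spec}RO(K)$ are the semisimple conjugacy classes in the complexification of $K$. If all $z_j$ with $j\geq1$ vanish on such a class, then all its eigenvalues are $\pm1$. If $-1$ has multiplicity $i$, then $z=-2i$, and the vanishing of $z_0(m)$ says that $i(\epsilon m-(r+2)i)=0$. As $r+2>\epsilon m$, this forces $i=0$. Hence $RO(K)_\QQ/\mathfrak a_\QQ$ is a local Artinian ring, with maximal ideal $I_\QQ/\mathfrak a_\QQ$.

The Chern character identifies $(I/I^2)_\QQ$ with the indecomposables of $H^*(BK;\QQ)$. In particular, $\psi^2$ and $\psi^3-1$ act invertibly on it. The ring $RO(K)_\QQ$ is generated by the exterior powers of the standard representation, so $(I/I^2)_\QQ$ is spanned by the elements $\psi^jz$. It is therefore also spanned by their images $\psi^{2j}z$ under $\psi^2$. Thus the maximal ideal above equals its square, and so it is zero. This proves the claim.

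Since $RO(K)$ is Noetherian, we may now fix positive integers $N_1$ and $N_2$ with
\[
N_1I\subseteq\mathfrak a,\qquad N_2\widetilde L\in I^2+(\psi^3-1)I.
\]

\emph{Step 3: passing from $m$ to $n$.} Let $\bar I\subseteq KO^0(X)_{(2)}$ be the $\ZZ_{(2)}$-span of the image of $I$. It is finitely generated, and stable under multiplication by $RO(K)$. We have $z_0(m)-z_0(n)\in(n-m)I$, so Steps 1 and 2 give
\[
N_1\bar I\subseteq(n-m)\bar I.
\]
If $2N_1$ divides $n-m$ in $\ZZ_{(2)}$, then Nakayama's lemma gives $N_1\bar I=0$. By Lemma~\ref{lem:negligible}(2), every element of $N_1I^2$ is then $2$-negligible. By Lemma~\ref{lem:negligible}(1), so is $N_1N_2\widetilde L$.

It thus suffices to enlarge $c$ so that $2N_1N_2$ divides $2^c$ in $\ZZ_{(2)}$, and to apply Proposition~\ref{prop:criterion}.
\end{proof}

For the remaining two parts we compute the relevant orders explicitly.

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
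In the symplectic case, take $K=\Sp(1)$ and $A=D=L$. The action is free since $n>3$, and $\tilde\gamma-\tilde\fk+\widetilde L=nw$. On $V_{\mathbb C}$, the characters of $A$ and $B$ are $2n+y$ and $2n+2y$. Applying Lemma~\ref{lem:block}(2) to the real forms of $\Lambda^2V_{\mathbb C}$ and $S^2V_{\mathbb C}$ gives
\[
(n-1)w+y^2=0,\qquad(n+1)w+2y^2=0\qquad\text{in }KO^0(X).
\]
The determinant $n-3$ of this system is odd, so $w$ and $y^2$ vanish in $KO^0(X)_{(2)}$. As $8\mid n$, Lemma~\ref{lem:sp1}(2) shows that $nw$ is $2$-negligible.

In the orthogonal case, take $K=\Or(1)$, with sign representation $\sigma$. Let $D=4\sigma$ and $A=a\sigma$, where $a=1$ if $16\mid n$ and $a=3$ otherwise. At the nontrivial element, the characters of $A$ and $B$ sum to $2n-4a-8\ne0$, so the action is free. We have
\[
\tilde\gamma-\tilde\fk+\widetilde L=(a(n-a)+1)\,\tilde\sigma,
\]
and the coefficient is divisible by $16$. On the other hand, \eqref{eq:relation} for the adjoint representation says that $4(n-2a-4)\tilde\sigma$ vanishes in $KO^0(X)$, and this is an odd multiple of $8\tilde\sigma$. By Lemma~\ref{lem:negligible}(2), the element $8\tilde\sigma\cdot\tilde\sigma=-16\tilde\sigma$ is $2$-negligible.

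In both cases we conclude by Proposition~\ref{prop:criterion} and Lemma~\ref{lem:odd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(3)]
Let $G'$ be the identity component of the kernel of $G\to\SO(n)$. Then $G$ is the quotient of $\Spin(n)\times G'$ by a central subgroup whose first coordinates lie in $\ker(\Spin(n)\to\SO(n))$. Conjugation by a reflection fixes this kernel, so the factor is admissible.

Take $K=\Or(3)=\SO(3)\times\{\pm1\}$. Write $R$ for the vector representation of $\SO(3)$ and $\sigma$ for the determinant, so that $L=R\sigma$. Let $A=L$ and $D=R+R\sigma+\sigma$. These blocks have total rank $10$. With $E=R+1$ we have $D+1=E+E\sigma$. Its first two Stiefel--Whitney classes vanish, so $D$ lifts to $\Spin(7)$. By Lemma~\ref{lem:block}(1), the action is free and $D$ is stably trivial on $X$. Since
\[
\tilde\gamma-\tilde\fk+\widetilde L=(n-2)\widetilde L,
\]
it suffices to show that $8\widetilde L$ is $2$-negligible.

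Put $v=R-3$ and $z=v(v+4)=vE$. Using $\Lambda^2E=2R$ and $E^2=z+4E$, we get
\[
\Lambda^2(E+E\sigma)=4R+\sigma E^2=28+4\widetilde D+\sigma z.
\]
Hence both $\widetilde D=(1+\sigma)E-8$ and $z$ vanish in $KO^0(X)$. Write $\equiv$ for congruence modulo $2$-negligible elements. Lemma~\ref{lem:negligible} gives $zv\equiv0$ and $z\tilde\sigma\equiv0$, and then successively
\begin{align*}
0&\equiv\psi^3v-v=z(v+2)\equiv2z,\\
0&\equiv\widetilde Dv=(1+\sigma)z-8v\equiv-8v,\\
0&\equiv\widetilde D\cdot R\tilde\sigma=-8R\tilde\sigma.
\end{align*}
Therefore $8\widetilde L=8R\tilde\sigma+8v\equiv0$. Proposition~\ref{prop:criterion} and Lemma~\ref{lem:odd} finish the proof.
\end{proof}

\begin{rem}\label{rem:limits}
Changing the conjugation in an action of $\Sp(1)$ changes $\lambda(\gamma)$ only by a multiple of $h^\vee$. For the untwisted framing, $\lambda(\gamma-\fk+L)$ is therefore odd whenever $h^\vee$ is even, and Lemma~\ref{lem:sp1} cannot apply at the prime $2$. Theorem~\ref{thm:D}(1) gets past this by using groups $K$ of higher rank, but it reaches only a $2$-adic neighbourhood of each non-negative integer. We do not know how to reach a neighbourhood of $n=-1$, which is what the groups $\Sp(2^k-1)$ would require.
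\end{rem}

\end{document}
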